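\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\code}{\operatorname{code}}
\newcommand{\pick}{\operatorname{pick}}

\title{Intrinsic Universality in Self-Assembly by Zig-Zag Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of the theorem of Doty, Lutz, Patitz, Summers and Woods that a single tile set simulates, up to rescaling, every \emph{locally consistent} tile assembly system. These are the temperature 2 systems in which tiles attach with total strength exactly 2 and glues never mismatch. They may be nondeterministic and may grow forever.

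In our construction all supertiles have the same layout, a central tile surrounded by four triangular wedges. All remaining growth is done by one finite-state program, which zig-zags from the center of a supertile to the center of the next. It treats binding on one side, on two adjacent sides and on two opposite sides in the same way. The scale is polynomial in the number of glues, and the simulation also meets the stricter definition that has since become standard.
\end{abstract}

\section{Introduction}

DNA can be formed into small components that find their own places in a larger structure. The idea goes back to Seeman \cite{Seeman}, and experiments have shown that such components can carry out an algorithm as they assemble \cite{RPW}. Winfree's abstract Tile Assembly Model \cite{Winfree,RW} describes this process with unit squares whose sides carry glues. Starting from a seed, squares attach one at a time wherever the matching glues are strong enough to hold them.

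The model can simulate Turing machines \cite{Winfree}. \emph{Intrinsic universality}, a notion adapted from cellular automata \cite{Ollinger}, asks for more. One fixed tile set, programmed only through its seed, must reproduce the growth of any system in a given class, with a square block of tiles (a supertile) standing for each simulated tile. Doty, Lutz, Patitz, Summers and Woods \cite{DLPSW} showed that such a tile set exists for the locally consistent systems. The purpose of this paper is to prove their theorem more simply. Three features of the construction account for the simplification.

First, each edge of the simulated grid is replaced by one zig-zag path that can be grown from either end. The path widens as it leaves one supertile and narrows as it enters the next. Its shape aims it at the center, so no counter is needed to position anything.

Second, neighboring paths pass letters to each other at their turns. Alternate rows pass them clockwise and counterclockwise around the center. Every output side therefore hears from the nearest input on either hand, and there are at most two inputs. This one rule replaces separate supertile designs for the different arrangements of input sides.

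Third, the rows of a zig-zag are already the successive tapes of a Turing machine. Looking up a tile, choosing among several, and passing on the description of the tile set become a single ordinary computation, with no geometry of its own.

The closest earlier work is \cite{DLPSW}, and we keep three of its ideas. Every supertile carries the whole simulated tile set. The inputs meet at a central tile, which records their directions. Nondeterminism is resolved by bits guessed before that meeting, reduced modulo the number of choices, so that separated parts of a supertile agree. We do without that paper's mirrored lookup table, counters, subtractors, rotation gadgets and multiple supertile layouts. Running a Turing machine on a zig-zag is standard \cite{RW,CFS}, as is marking glues as inputs or outputs (see, e.g., \cite{BHP}). Describing a path of tiles by a finite-state walker is in the spirit of the turedos of \cite{PSST}. We have not seen the wedge layout or its relay rule elsewhere.

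Doty, Lutz, Patitz, Schweller, Summers and Woods \cite{DLPSSW} later proved intrinsic universality for the whole model, by a much longer construction with frames, crawlers and probes. Becker, Hader and Patitz \cite{BHP} give a fully implemented universal tile set for \emph{standard} systems. That class excludes nondeterministic outcomes and cooperation between opposite sides, both of which occur here. There are also universality results for three-dimensional and for synchronous assembly \cite{HKPS,Sync}. Our proof uses none of these results.

The simulator of \cite{DLPSW} is described there as being locally consistent itself. That property is not part of its main theorem, whose definitions allow the simulator to lie outside the simulated class. Our simulator does not have it, because it leaves some unread glues facing other tiles.

\section{Simulation and Intrinsic Universality}

Let $D=\{N,E,S,W\}$ be the four unit vectors. A \emph{glue} is a label together with a strength in $\{0,1,2\}$. A \emph{tile type} $t$ has a glue $t(d)$ on each side $d\in D$. An \emph{assembly} is a partial function from $\Z^2$ to tile types. Abutting tiles \emph{bind} if the glues on their common edge are equal and of positive strength. We work at temperature 2 throughout, so a tile may \emph{attach} at an empty location if it binds there with total strength at least 2. (Allowing stronger glues would change nothing.)

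A \emph{tile assembly system} $\calT=(T,\sigma,2)$ has a finite tile set $T$ and a finite seed assembly $\sigma$, which cannot be split by breaking bonds of total strength less than 2. We write $\alpha\to\beta$ if a finite or infinite sequence of attachments leads from $\alpha$ to $\beta$. An assembly $\alpha$ is \emph{producible} if $\sigma\to\alpha$, and \emph{terminal} if it is producible and nothing can attach to it. A tile that can attach remains able to do so until its location is taken. This gives three standard facts \cite{Rothemund}: the relation $\to$ is transitive; if $\alpha\subseteq\beta$ are both producible then $\alpha\to\beta$; and every producible assembly grows into a terminal one.

As in \cite{DLPSW}, the seed of a simulated system $\calT$ is one tile at the origin. We call the locations of $\calT$ \emph{sites} and those of a simulating system $\calS$ \emph{cells}. At scale $c$, the \emph{block} of a site $p$ is $cp+\{0,\dots,c-1\}^2$. A \emph{representation function} $r$ is a partial function from partially tiled $c\times c$ squares to $T$ whose value, once defined, is unchanged by adding tiles. Applying $r$ to every block of an assembly $\gamma$ gives the assembly $r^*(\gamma)$ that $\gamma$ \emph{represents}. We say that $\calS$ \emph{simulates} $\calT$ under $r$ if the following hold, where all assemblies mentioned are producible.

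\begin{enumerate}
\item[(S1)] The seed of $\calS$ lies in the block of the origin and represents the seed of $\calT$.
\item[(S2)] If $\gamma\to\gamma'$ in $\calS$, then $r^*(\gamma)\to r^*(\gamma')$ in $\calT$.
\item[(S3)] For each assembly $\alpha$ of $\calT$ there is a nonempty set $\Pi_\alpha$ of assemblies representing $\alpha$ such that
(a) if $\gamma\in\Pi_\alpha$ and $\alpha\to\beta$, then $\gamma$ grows into an assembly representing $\beta$, and
(b) every assembly representing $\alpha$ can be grown from a member of $\Pi_\alpha$.
\item[(S4)] The map $r^*$ sends the terminal assemblies of $\calS$ onto those of $\calT$.
\item[(S5)] Every nonempty block of an assembly $\gamma$ belongs to a site that is in $\dom r^*(\gamma)$ or is adjacent to it.
\end{enumerate}

The definition in \cite{DLPSW} has three requirements: that (S1) holds, that $r^*$ maps the producible assemblies of $\calS$ onto those of $\calT$, and that $\alpha\to\beta$ if and only if some representative of $\alpha$ grows into some representative of $\beta$. These follow at once from (S1)--(S3). The five conditions together also give the stricter definition of Meunier et al.\ \cite{MPSTWW}, from which (S2)--(S5) are taken with minor rewording.

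A tile set $U$ is \emph{intrinsically universal} for a class of systems if, from each $\calT$ in the class, one can compute a scale $c$, a representation function $r$ and a seed $\sigma_\calT$ such that $\calU_\calT=(U,\sigma_\calT,2)$ simulates $\calT$ under $r$.

\section{A Universal Tile Set for Locally Consistent Systems}

A system $\calT=(T,\sigma,2)$ is \emph{locally consistent} \cite{DLPSW} if it has the following two properties.
\begin{enumerate}
\item[(L1)] Whenever a tile attaches to a producible assembly, it binds with total strength exactly 2.
\item[(L2)] If two tiles abut in a producible assembly and one has a glue of positive strength on their common edge, then the other has the same glue there.
\end{enumerate}

\begin{theorem}[Main theorem]\label{thm:main}
Some finite tile set $U$ is intrinsically universal for the class of all locally consistent tile assembly systems. The scale can be taken to be a fixed polynomial in the number of glues of the simulated system.
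\end{theorem}

The rest of the paper proves this theorem. Fix a locally consistent system $\calT=(T,\sigma,2)$.

\subsection{High-Level Overview}

A block consists of a center cell and four wedges. A glue of $\calT$ that faces a site is simulated by a path of tiles that zig-zags through one wedge toward the center. At its turns the path displays a \emph{message} describing $T$ and the glue. When paths for glues of total strength 2 have reached the center, a \emph{hub} tile attaches there and starts an outgoing path in each remaining wedge.

Each outgoing path collects the input messages from its neighbors, one letter per row, and computes which tile the block represents. If that tile has a positive glue on the path's side, the path crosses into the next block and delivers it.

The hub cannot tell whether the glues that reached it fit any tile. If they do not, the outgoing paths never leave the block. If they do, local consistency guarantees that no further path arrives to disturb them.

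\subsection{Messages and the Lookup Procedure}

Order the tile types of $T$ and number its glues. For a side $d$ and a glue $g$, let $\code(d,g)$ be a binary string listing $d$, $g$ and all tile types of $T$, in a fixed format that can be read in polynomial time. Pad these strings to a common length $\ell\ge |T|$, given by a fixed polynomial in the number of glues.

A \emph{body} for $(d,g)$ is a word $u_1\cdots u_\ell$ over $\{0,1\}^2$ whose first components spell $\code(d,g)$. It announces that the glue $g$ faces a site from side $d$. Its second components are arbitrary. Read as a binary number, they form its \emph{ticket}.

Let $u$ and $v$ be bodies for $(d,g)$ and $(d',g')$, where either $u=v$ or $d\ne d'$. Their \emph{candidates} are the tile types $t$ with $t(d)=g$ and $t(d')=g'$. If there are $n\ge1$ candidates, number them from 0 and let $\pick(u,v)$ be candidate $b \bmod n$, where $b$ is the ticket of the body whose side comes first in the order $N,E,S,W$. If there are none, $\pick(u,v)$ is undefined. Note that $\pick$ is symmetric, and that every candidate is picked by some ticket.

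For each $f\in D$, fix a deterministic one-tape Turing machine $M_f$, independent of $\calT$, that moves its head at every step and does the following in polynomial time. It starts on a tape of blanks $\Box$ containing the word
\begin{equation}\label{eq:tape}
u_\ell u_\ell\cdots u_1u_1\;v_1v_1\cdots v_\ell v_\ell ,
\end{equation}
with its head two squares to the left of the word. Suppose that $t=\pick(u,v)$ is defined and that $t(f)$ has strength $s>0$. Then $M_f$ replaces each $v_iv_i$ by $x_ix_i$, where $x=\code(-f,t(f))$, leaves all other squares as it found them, and halts in state $s$. Otherwise it halts in state $0$. Let $\theta$ be a fixed polynomial in $\ell$ bounding the four running times, and put
\[
h=\ell+\theta+2,\qquad m=2h,\qquad c=2m+1 .
\]
A \emph{message} for $(d,g)$ is a word $w_1\cdots w_h$ consisting of a body for $(d,g)$, then blanks, then a final letter $\#$. We apply $\pick$ to messages by applying it to their bodies.

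\subsection{Supertile Design}

\subsubsection{Wedges and tracks}

For a site $p$ and $f\in D$, let $e=e(p,f)$ be $f$ turned through a right angle, clockwise if the coordinate sum of $p$ is even and counterclockwise if it is odd. The \emph{wedge} $(p,f)$ has rows $k=1,\dots,m$. Measured from the center of the block, row $k$ consists of the cells $xe+kf$, where the \emph{column} $x$ runs
\[
\text{from $k-1$ down to $-k$ if $k$ is odd,}\qquad
\text{from $-(k-1)$ up to $k$ if $k$ is even.}
\]
The last cell of a row is its \emph{corner}, and side $-f$ of that cell is its \emph{inner side}. The four wedges and the center partition the block (Figure~\ref{fig:block}). We need two facts about them.

\begin{enumerate}
\item[(G1)] Row $k+1$ begins one step in direction $f$ from the corner of row $k$. It runs back along the whole of row $k$ and then has two more cells.
\item[(G2)] The first cell of row $k$ abuts the inner side of the row-$k$ corner of the wedge $(p,e)$ if $k$ is odd, and of the wedge $(p,-e)$ if $k$ is even.
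\end{enumerate}

The first is immediate. For the second, note that $e(p,\pm e)=\mp f$. So for odd $k$ the two cells are $(k-1)e+kf$ and $ke+kf$, and for even $k$ they are $-(k-1)e+kf$ and $-ke+kf$.

Since $e(p+f,-f)=e(p,f)$, the wedge $(p+f,-f)$ is the mirror image of the wedge $(p,f)$ in their common boundary, and the two have the same columns. The \emph{track} $(p,f)$ is the path that runs through the wedge $(p,f)$ in the order above (the \emph{outward half}) and then through the wedge $(p+f,-f)$ in the reverse order (the \emph{inward half}). It leads from the center of one block to the center of the next. On this track, \emph{front} and \emph{forward} refer to the direction $f$.

\begin{figure}[ht]
\centering
\begin{minipage}{0.36\textwidth}
\begin{verbatim}
W n n n n n n n N
w N n n n n n E e
w w W n n n N e e
w w w N n E e e e
w w w w * e e e e
w w w W s S e e e
w w S s s s E e e
w W s s s s s S e
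S s s s s s s s E
\end{verbatim}
\end{minipage}\qquad
\begin{minipage}{0.32\textwidth}
\begin{verbatim}
. . . * . . . .
. . > ^ . . . .
. . ^ < < < . .
> > > > > ^ . .
^ < < < < < < <
> > > > > > > ^
^ < < < < < . .
. . > > > ^ . .
. . ^ < . . . .
. . . * . . . .
\end{verbatim}
\end{minipage}
\caption{The geometry for an even site, drawn with $m=4$. Left: the four wedges, with corners in capitals. Right: the track to the northern neighbor. Stars are centers.}
\label{fig:block}
\end{figure}

\subsubsection{Walkers and hubs}

A \emph{walker} is a finite-state program that moves through the grid, leaving a tile in each cell. Its state on entering a cell specifies the side of entry and at most one other side, from which it must \emph{read} a symbol. The state and that symbol determine a set of permitted moves, possibly empty. A move \emph{writes} symbols on some of the remaining sides, and either stops or leaves through another remaining side in a new state.

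Each permitted move becomes a tile type. Symbols are glues of strength 1. A state is a glue of strength 1 if it reads and of strength 2 if it does not. The entry side and the reading side are the tile's \emph{inputs}, so the inputs have total strength exactly 2. The written sides and the exit side are its \emph{outputs}, and unused sides have strength 0. Each glue label also records the direction in which information crosses the edge, so an input can bind only to an output. Thus a walker waits until the symbol it needs is present, and it is stuck for good if another tile takes its next cell.

A walker that completes its track outputs an \emph{arrival glue} toward the center cell. This glue has strength 1 or 2 and records the parity of the site being entered. For each parity and each $I\subseteq D$ with $|I|\in\{1,2\}$ there is a \emph{hub} tile type. Its inputs are the arrival glues of that parity and of strength $2/|I|$ on the sides in $I$. On each side $f\notin I$ it \emph{launches} a walker, by outputting an initial state that records $f$, $e$, and the first and last members $d_1,d_2$ of $I$ in the list
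\[
e,\ -f,\ -e .
\]
Because $|I|\le2$, we have $\{d_1,d_2\}=I$.

\subsubsection{The program}

Each tile of a walker has a \emph{content}, which is $\#$ or a tape symbol of $M_f$, possibly marked with a state of $M_f$. A tile passes its content to the next row by writing it on its front side. The last tile of a row uses that side as its exit, so its content travels in the walker's state instead. A tile may add a \emph{flag} to the content it writes; flags are not copied. The walker starts with an odd row, moving in direction $-e$, and reverses direction with each row.

In each row of the outward half it does the following.
\begin{enumerate}
\item[(O1)] In the first cell, read a symbol $(d,a)$ from side $e$ in an odd row and from side $-e$ in an even row. Here $a$ is a message letter and $d\in D$ is its \emph{tag}. No move is permitted unless $d=d_1$ in an odd row, or $d=d_2$ in an even row.
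\item[(O2)] Run along the previous row, copying its contents up to and including the flagged one. Then place two more tiles, each with content $a$. (Row 1 has only these two tiles.) Flag the first tile of the row.
\item[(O3)] At the corner, write $(d,a)$ on the inner side and step forward.
\item[(O4)] The first time that $a=\Box$, mark the corner's content with the start state of $M_f$. In each later row, if the next step of $M_f$ moves its head in the direction of travel, perform that one step while copying: change the marked content and carry the new mark to the next tile. On meeting a halting state, remember its number $s$.
\item[(O5)] At the end of an even row with $a=\#$, stop if $s=0$. Otherwise the step forward begins the inward half.
\end{enumerate}

In each row of the inward half, the first of which is even, it does the following.
\begin{enumerate}
\item[(I1)] Run along the previous row, copying its contents without marks, up to and including the flagged one. Then step forward. Flag the third tile of the row, if there is one.
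\item[(I2)] In the first cell of an even row, turn the content into a letter $a$. A bit $x$ becomes $(x,b)$, where the bit $b$ is chosen nondeterministically, while $\Box$ and $\#$ are unchanged. In the first cell of this row and of the following odd row, write $(-f,a)$ on the front side in place of the content. (These cells are corners, and their front sides are their inner sides.)
\item[(I3)] At the end of a row with only two tiles, output an arrival glue of strength $s$ on the front side instead of stepping forward. The parity is determined by $e$ and $f$.
\end{enumerate}

The walker has to remember $e$, $f$, $d_1$, $d_2$, $s$, one tagged letter, one content, one state of $M_f$, and a bounded amount of bookkeeping for its place in these rules. So the program has finitely many states and does not depend on $\calT$.

\subsubsection{The seed and the representation function}

The seed $\sigma_\calT$ fills the block of the origin, and all its internal edges carry a special glue of strength 2. Suppose that the seed tile of $\calT$ has a glue $g$ of strength $s>0$ on side $f$. Then row $m$ of the wedge $(0,f)$ carries, on its front sides, the outputs of a walker that is about to begin its inward half with this value of $s$. Column $2i$ has the $i$th bit of $\code(-f,g)$ as its content for $i\le\ell$, column $m$ has $\#$, the other columns have $\Box$, and the first tile of the row is flagged. We regard this walker as launched by the origin. All other outer sides of the seed have strength 0.

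The tile set $U$ consists of the walker's tile types, the twenty hubs, and all \emph{seed tile types}, meaning those whose sides each carry the special glue, a walker output, or no glue. It is finite and independent of $\calT$.

The function $r$ maps a block with a seed tile type at its center to the seed tile of $\calT$. Suppose instead that the center holds a hub with input sides $I$, and that for each $d\in I$ the corners of the even rows of wedge $d$ spell a message $w^d$ for side $d$. Then $r$ has the value $\pick(w^d,w^{d'})$, where $I=\{d,d'\}$ and possibly $d=d'$. In all other cases $r$ is undefined. Adding tiles does not change a defined value, and $c$, $r$ and $\sigma_\calT$ are computable from $\calT$.

We call a site \emph{filled} if $r$ is defined on its block. We write $I(p)$ for the set of input sides of the hub in block $p$, and put $I(0)=\emptyset$.

\subsection{Correctness of the Simulation}

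The following lemmas concern an arbitrary producible assembly $\gamma$ of $\calU_\calT$. Those proved by induction along an assembly sequence pass to infinite assemblies, since each tile attaches at a finite stage.

\begin{lemma}\label{lem:inputs}
Every tile outside the seed attaches by exactly its input sides.
\end{lemma}

\begin{proof}
By induction, only outputs face empty cells. A new tile can therefore bind only by its inputs, and it needs all of them to reach strength 2. So it leaves no input exposed. Seed tile types have no inputs and never attach.
\end{proof}

\begin{lemma}\label{lem:walk}
Every tile outside the seed is a hub in a center cell or belongs to a walker. A walker launched from $p$ in direction $f$ occupies an initial part of the track $(p,f)$. If it completes the outward half, then it is directed into the inward half exactly when $p$ is filled with a tile $t$ whose glue $t(f)$ has positive strength. In that case there is a message $w$ for $(-f,t(f))$ such that its inward corner in row $k$, once placed, shows $(-f,w_{\lceil k/2\rceil})$. Its arrival glue has the strength of $t(f)$.
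\end{lemma}

\begin{proof}
We use induction along an assembly sequence. By Lemma~\ref{lem:inputs}, each new tile is either a hub attaching to arrival glues or the next move of a walker. So it suffices to follow one walker, assuming that all earlier tiles obey the lemma.

Suppose the walker was launched by a hub at $p$. The walkers that supplied the hub's inputs are complete, so each $d\in I(p)$ has a message $w^d$. In block $p$, every row-$k$ corner with tag $d\in I(p)$ shows the letter $w^d_{\lceil k/2\rceil}$. Indeed, such a corner either belongs to the incoming walker on side $d$, or copies an earlier row-$k$ corner by (G2), (O1) and (O3). Put $u=w^{d_1}$ and $v=w^{d_2}$. Whatever else is in the block, the check in (O1) now ensures that our walker reads the letters $u_1,v_1,u_2,v_2,\dots$ for as long as it moves. Everything else it reads comes from its own previous row.

By (G1) and (O2) the walker follows its track. After row $2\ell$ its contents spell \eqref{eq:tape}, with $v_i$ in columns $2i-1$ and $2i$. Row $2\ell+1$ adds two blanks and the head. Each later row up to row $m-2$ adds two blanks at the end toward which it travels, and moves the head at most one square in that direction. So the head stays within the row. Any two consecutive rows perform at least one step until $M_f$ halts. Hence $M_f$ has halted by row $2\ell+1+2\theta$, and the walker knows $s$ after row $2\ell+2+2\theta=m-2$.

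Rows $m-1$ and $m$ read $\#$, so the outward half ends at row $m$. Since $\{d_1,d_2\}=I(p)$, the value $\pick(u,v)$ computed by $M_f$ is the value of $r$ on block $p$. Thus $s>0$ exactly when $p$ is filled with a tile $t$ whose glue $t(f)$ is positive, and then $s$ is the strength of that glue. In this case column $2i$ holds the $i$th bit of $\code(-f,t(f))$ for $i\le\ell$, a blank for $\ell<i<h$, and $\#$ for $i=h$. For a walker launched by the seed, the same holds by construction.

On the inward half the walker reads only its own previous row. The first inward row ends at the flag on the first tile of outward row $m$, so it is row $m$ of the mirrored wedge. Each later row is two cells shorter by (I1), which is (G1) in reverse. Contents stay in their columns, and the corner of row $2i$ is in column $2i$. So (I2) displays a message as claimed, and (I3) applies exactly at row 1.
\end{proof}

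Lemma~\ref{lem:walk} allows walkers to collide. This can happen, because local consistency permits three or four positive glues to face a site at which no tile fits. The tags ensure that a late arrival at such a site cannot corrupt the messages being read there.

\begin{lemma}\label{lem:follow}
The map $r^*$ carries every assembly sequence of $\calU_\calT$ to an assembly sequence of $\calT$, after repetitions are removed. In the latter sequence, the tile attaching at $p$ binds on exactly the sides in $I(p)$.
\end{lemma}

\begin{proof}
A hub's input wedges are complete when it attaches, so $r^*$ changes only at the attachment of a hub. Suppose a hub fills $p$ with $t$. By Lemma~\ref{lem:walk}, for each $d\in I(p)$ the site $p+d$ is already filled, and the message on side $d$ names the glue with which it faces $p$. These glues have total strength 2, and $t$ matches them because it is a candidate. So $t$ can attach at $p$. By (L1) it binds on no other side.
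\end{proof}

\begin{lemma}\label{lem:clear}
\begin{enumerate}
\item[(a)] If $p$ is filled, then walkers enter block $p$ only through sides in $I(p)$.
\item[(b)] Suppose that $t$ can attach to $r^*(\gamma)$ at $p$, binding on the set of sides $J$. Then block $p$ has no hub, and for each $d\in J$ the site $p+d$ has launched a walker toward $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose a walker enters from $q=p+d$. Then $-d\notin I(q)$, and by Lemma~\ref{lem:walk} the site $q$ is filled with a tile whose glue facing $p$ is positive. By (L2) the tiles at $p$ and $q$ bind to each other. Apply Lemma~\ref{lem:follow} to whichever of them attached later. This gives $d\in I(p)$ or $-d\in I(q)$, and the latter has been excluded.

(b) By (L2), $t$ matches every positive glue facing $p$. If block $p$ had a hub, $t$ would be a candidate for its messages and $p$ would already be filled. For $d\in J$, every side in $I(p+d)$ faces a filled site, so $-d\notin I(p+d)$. Hence $p+d$ has launched a walker in direction $-d$. (If $p+d$ is the origin, this holds because its glue on that side is positive.)
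\end{proof}

\begin{lemma}\label{lem:progress}
Suppose that $t$ can attach to $r^*(\gamma)$ at $p$. Then $p$ can be filled by finitely many attachments, all in block $p$ or in blocks of filled sites. If block $p$ is empty in $\gamma$, then $p$ can be filled in this way with $t$.
\end{lemma}

\begin{proof}
We first show that at any filled site $q\neq 0$, all launched walkers can complete their outward halves. By Lemma~\ref{lem:clear}(a) nothing else enters their wedges, so only (O1) can hold them up. Suppose they have all completed their rows before row $k$, and let $k$ be odd. By (G2), wedge $f$ reads from wedge $e$, which in turn reads from wedge $-f$, which reads from wedge $-e$. The first input wedge in this chain is $d_1$. Its corners are all present and have tag $d_1$, and the walkers between it and wedge $f$ expect that same tag. So they can complete row $k$ one after another, beginning with the one next to wedge $d_1$ and ending with the one in wedge $f$. For even $k$ the chain is $-e,-f,e$, and the same argument applies with $d_2$. The claim follows by induction on $k$.

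Now let $J$ be the set of sides on which $t$ binds. By Lemma~\ref{lem:clear}(b), each $p+d$ with $d\in J$ has launched a walker toward $p$. These walkers can complete their outward halves, and by Lemma~\ref{lem:walk} they are then directed into block $p$. That block has no hub, so nothing else occupies their wedges, and they can complete their tracks. By (L1) their arrival glues have total strength 2, so the hub with input sides $J$ can attach. It fills $p$, because $t$ is a candidate.

If block $p$ was empty, then none of these walkers had yet chosen any bit of its ticket. Let each choose the number of $t$ in the list of candidates, which is less than $|T|\le 2^\ell$. Then $p$ is filled with $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have seen that $U$ is finite and fixed, that $c$, $r$ and $\sigma_\calT$ are computable, and that $c$ is a fixed polynomial in the number of glues. Condition (S1) holds by construction, and (S2) follows from Lemma~\ref{lem:follow}. Condition (S5) holds because the first tile in any block other than the seed belongs to a walker coming from a filled neighbor.

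For (S3), let $\Pi_\alpha$ be the set of producible assemblies that represent $\alpha$ and whose blocks outside $\dom\alpha$ are empty. Let $\gamma\in\Pi_\alpha$ and $\alpha\to\beta$. Apply Lemma~\ref{lem:progress} to each attachment leading from $\alpha$ to $\beta$ in turn, taking the union if there are infinitely many. This grows $\gamma$ into a member of $\Pi_\beta$, which proves (a). Since $\sigma_\calT\in\Pi_\sigma$, it also shows that every $\Pi_\alpha$ is nonempty.

For (b), let $\gamma$ be producible and represent $\alpha$, and delete all its tiles in blocks outside $\dom\alpha$. An input is supplied across a block boundary only when a walker leaves a filled site. So no remaining tile has lost an input, and the remaining tiles can attach in their original order. They form a member of $\Pi_\alpha$ that is contained in $\gamma$ and hence grows into $\gamma$.

It remains to check (S4). If $\gamma$ is terminal, then so is $r^*(\gamma)$, by Lemma~\ref{lem:progress}. Conversely, let $\alpha$ be terminal, and grow a member of $\Pi_\alpha$ into a terminal assembly $\gamma$. By (S2) we have $\alpha\to r^*(\gamma)$, so $r^*(\gamma)=\alpha$.
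\end{proof}

\end{document}
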